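\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Special Lagrangian lifts of tropical varieties\\ of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge 3$, this article constructs a special Lagrangian cycle in $T^*T^n$ that lifts the standard tropical linear space of codimension two. The metric is the flat one invariant under the symmetric group. The cycle has multiplicity one and is an embedded analytic submanifold away from one flat section. More generally, we lift the codimension two skeleton of the normal fan of every Weyl polytope. To our knowledge, these are the first special Lagrangian lifts of tropical varieties of dimension between $2$ and $n-2$, apart from products and unions of lifts of curves and hypersurfaces.

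In the construction, as in work of Rubinstein--Solomon, a degenerate direction contributes exactly $\pi/2$ to the Lagrangian angle. We solve Dirichlet problems approaching the critical phase on smoothings of a polytope and complete the gradient graphs by normal rays. The angle then determines which faces of the polytope survive in the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The lifting problem}
Let $n\ge3$, let $\Gamma\subset\R^n$ be a lattice, and give
\[
X:=\C^n/\ii\,\Gamma\simeq T^*T^n
\]
the Euclidean K\"ahler structure. We write $z=x+\ii y=(x,y)$, and set
\[
\Omega=dz_1\wedge\cdots\wedge dz_n,\qquad \Phi=-\Re\Omega,\qquad \mu(x,y)=x .
\]
A \emph{special Lagrangian cycle} is a locally integral $n$-current $L$ without boundary that is calibrated by $\Phi$ in the sense of Harvey--Lawson~\cite{HL}. Its \emph{amoeba} is $\mu(\spt L)\subset\R^n$. For example, a rational $2$-plane $P$ gives the flat cycle $P^\perp\times P/(P\cap\Gamma)$, whose amoeba is $P^\perp$. Our aim is to find special Lagrangian cycles whose amoebas approximate a nonlinear tropical variety of codimension two, and which resemble these flat cycles over its top-dimensional cells.

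The problem comes from mirror symmetry. A subvariety of the mirror of $X$ with tropicalization $V$ is expected to correspond to a Lagrangian lying over $V$. Lagrangian lifts of tropical hypersurfaces and curves were constructed by Matessi~\cite{M1,M2} and Mikhalkin~\cite{Mi}. When $n=2$ they can be made special by hyperk\"ahler rotation. In higher dimensions, Li~\cite{Li} constructed a special Lagrangian lift of the standard tropical hyperplane, and Chiu--Li--Lin~\cite{CLL} lifted locally planar tropical curves by gluing. The latter authors pose the existence of lifts for suitable tropical varieties of dimension $2\le m\le n-1$ as an open problem. For $2\le m\le n-2$, the only earlier examples we know of are unions and orthogonal products of lifts of curves, hypersurfaces and linear subspaces. In particular, no lift was known for the standard tropical plane in $\R^4$.

Two steps in our proof parallel the work of Rubinstein--Solomon~\cite{RS} on the degenerate special Lagrangian equation. They show that the space-time Lagrangian angle differs from the angle of a space slice by at most $\pi/2$, with equality when the time direction degenerates. Subsolutions therefore restrict to a flat face, and extend from it, with a shift of $\pi/2$ in the phase. This lets them treat the Dirichlet problem on a domain with flat faces and corners. We use the same shift to bound an angle at the boundary and to build barriers from the faces of a polytope.

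\subsection{Results}
Let $\Delta\subset\R^n$ be an $n$-dimensional convex polytope with vertices in $\Gamma$, and let
\[
\phi(x)=\max_{y\in\Delta}x\cdot y .
\]
The normal cone of a face $E$ is $\check E=\{x: x\cdot y=\phi(x)\text{ for all }y\in E\}$. For a $2$-face $F$, let $T_F\subset\R^n/\Gamma$ be the subtorus parallel to $F$, and let $F^\perp$ be the span of $\check F$. Set
\[
V=\bigcup_{\dim F=2}\check F,\qquad w_F=\frac{2\area(F)}{\area(T_F)}\in\Z_{>0}.
\]
With the weights $w_F$, the fan $V$ is a tropical variety of codimension two. It is the stable self-intersection of the tropical hypersurface defined by $\phi$; see~\cite{MS}.

We call $\Delta$ \emph{edge-symmetric} if it is preserved by the reflection in the perpendicular bisector of each of its edges. The convex hull of the Weyl group orbit of a weight has this property. Examples are regular simplices, hypersimplices, cross-polytopes and demicubes.

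\begin{theorem}\label{thm:main}
Suppose $\Delta$ is edge-symmetric. There is a special Lagrangian cycle $L$ in $X$ with the following properties.
\begin{enumerate}
\item\label{it:amoeba} The Hausdorff distance between the amoeba of $L$ and $V$ is finite.
\item\label{it:ends} Let $F$ be a $2$-face, and let $x_k\in\check F$ be points whose distance from the relative boundary of $\check F$ tends to infinity. Then the translates $L-x_k$ converge as currents to $w_F[F^\perp\times T_F]$.
\end{enumerate}
\end{theorem}

In particular, the amoeba rescaled by $\epsilon$ converges to $V$ at rate $O(\epsilon)$.

The main example is the regular simplex with vertices $m_0=0,m_1,\ldots,m_n$, with $\Gamma$ the lattice they generate. Then $V$ is the set where $\max_i x\cdot m_i$ is attained at least three times, and all weights equal one. This is the standard tropical linear space of codimension two. It is neither contained in a hyperplane nor a product. In this case we can say more. Write $Z=\R^n\times\{0\}\subset X$.

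\begin{theorem}\label{thm:simplex}
Let $\Delta$ be the regular simplex. There is a real analytic solution of
\begin{equation}\label{eq:SL}
\tr\tan^{-1}(\nabla^2u)=(n-2)\pi/2
\end{equation}
on $\Int\Delta$, tending to zero at the $2$-faces of $\Delta$, such that $L$ is the sum with multiplicity one of the two graphs
\[
\{(\nabla u(y),\pm y): y\in\Int\Delta\}\subset X .
\]
The set $\spt L\setminus Z$ is an embedded real analytic submanifold, and the convergence in Theorem~\ref{thm:main}\ref{it:ends} is smooth on compact sets.
\end{theorem}

Thus $L$ is a codimension two counterpart of Li's pair of pants. For $n=3$, the fan $V$ is the tropical line with a four-valent vertex. It is not locally planar, so it lies outside the scope of~\cite{CLL}. Haney~\cite{Ha} constructed a Lagrangian lift of this vertex with a conical singularity, without the special condition.

These theorems do not resolve the problem of~\cite{CLL} in full. We do not know how to remove the symmetry assumption, which for the simplex fixes the metric up to scale. We do not treat codimension three or more. Nor do we determine the singularities of $L$ on $Z$, beyond the general fact that they have Hausdorff dimension at most $n-2$.

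We now outline the construction. The normal cycle of $\Delta$ is a union of flat Lagrangian cells $\check E\times E$, and the cell of $E$ has angle $\dim E\cdot\pi/2$. The Dirichlet problem replaces all cells with $\dim E\ge3$, and parts of the others, by a special Lagrangian of angle $\pi$. We add the complex conjugate of the resulting cycle and subtract $2Z$. The remaining parts of the $2$-face cells have the correct angle. The missing parts of the vertex cells have angle $0$ and enter with a minus sign, so they too are calibrated. Only the edge cells have the wrong angle, and they cancel by symmetry.

Doubling by conjugation is also used in~\cite{M1,Li}, and the cancellation along edges is a form of Schwarz reflection. Completing a gradient graph to a Lagrangian cycle is a standard device in the theory of Monge--Amp\`ere functions~\cite{Fu}.

\subsection{Organization}
Section~\ref{sec:normal} recalls calibrated currents and normal cycles, and identifies the limit of a part of a normal cycle with angle at most $\pi$. Section~\ref{sec:dirichlet} introduces the Dirichlet problems and proves uniform estimates for their completed gradient graphs. Section~\ref{sec:cycle} constructs $L$. Section~\ref{sec:tropical} computes its tropical limit and proves Theorem~\ref{thm:main}. Section~\ref{sec:reg} treats regularity and proves Theorem~\ref{thm:simplex}.

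\section{Normal cycles and their angles}\label{sec:normal}

This section fixes notation and proves the convergence result that governs the faces of $\Delta$.

\subsection{Calibrated currents}
Our reference for currents is~\cite{Fe}. Let $p:\C^n\to X$ be the projection and let $\sigma(x,y)=(x,-y)$. Whenever we push a current forward by $p$ or $\mu$, the coordinate $y$ is bounded on its support.

An $n$-current $T$ of locally finite mass, not necessarily rectifiable, is \emph{calibrated} if $T(\psi\Phi)=\int\psi\,d\|T\|$ for all test functions $\psi$. Since $\Phi$ has comass one, a sum of calibrated currents is calibrated and the mass measures add. A weak limit of calibrated currents is calibrated and the mass measures converge. The maps $p$ and $\sigma$ preserve $\Phi$ and the metric, so they preserve calibrated currents.

A special Lagrangian cycle is area-minimizing, hence stationary, and its tangent planes are Lagrangian. We use two regularity theorems for such cycles.
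\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} (Allard~\cite{All}.) If a tangent cone at a point is a plane of multiplicity one, then the support is an embedded analytic submanifold near that point. Convergence to a submanifold of multiplicity one is smooth on compact sets.
\item\label{R2} (Almgren~\cite{Alm}.) Outside a closed set of Hausdorff dimension at most $n-2$, the support is an embedded analytic submanifold with locally constant multiplicity.
\end{enumerate}
A flat $(n-1)$-chain supported on an $\mathcal H^{n-1}$-null set vanishes \cite[4.1.20]{Fe}. So by~\ref{R2}, the restriction of a special Lagrangian cycle to a connected component of its regular set is again a cycle.

\subsection{The angle}
For a symmetric $k\times k$ matrix $A$ with eigenvalues $\lambda_i$, put
\[
\kappa(A)=\sum_i\arccot\lambda_i=k\pi/2-\tr\tan^{-1}A,
\]
where $\arccot$ takes values in $(0,\pi)$. The function $\kappa$ is decreasing in $A$, and it is a lift of $\arg\det(A+\ii I)$. Hence, on a graph $\{(\nabla u(y),y)\}$ oriented by $dy_1\wedge\cdots\wedge dy_n$,
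\begin{equation}\label{eq:graphangle}
\Omega=e^{\ii\kappa(\nabla^2u)}\,d\mathrm{vol}.
\end{equation}
Equation~\eqref{eq:SL} reads $\kappa(\nabla^2u)=\pi$. If $A^+$ is the restriction of the quadratic form $A$ to a hyperplane, the interlacing of eigenvalues gives
\begin{equation}\label{eq:restrict}
\kappa(A^+)\le\kappa(A).
\end{equation}
This is the form in which we use the comparison of angles of \cite[\S3.4]{RS}.

\subsection{Normal cycles}
Let $K\subset\R^n$ be compact and convex, with support function $\phi_K$ and nearest point projection $P_K$. The map
\[
\Xi_K:\R^n\to\C^n,\qquad \Xi_K(\xi)=(\xi-P_K\xi,\;P_K\xi),
\]
is $1$-Lipschitz. It is a bijection onto $\{(x,y): y\in K,\ x\cdot y=\phi_K(x)\}$, with inverse $(x,y)\mapsto x+y$. The \emph{normal cycle} of $K$ is
\[
N_K=\Xi_{K\#}[\R^n].
\]
The mass of $N_K$ over any unit ball in the $x$ variable is bounded in terms of $n$ and $\diam K$. Almost everywhere, $B=DP_K$ is symmetric with eigenvalues $b_i\in[0,1]$, and $\Xi_K^*\Omega=\det(I-B+\ii B)\,d\xi$. So the angle of $N_K$ is
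\[
\vartheta_K=\sum_i\arg(1-b_i+\ii b_i),
\]
where each term lies in $[0,\pi/2]$. There are two cases of interest.

Suppose $\partial K$ is a smooth hypersurface, with outer unit normal $\nu$ and second fundamental form $\II>0$, whose eigenvalues are $k_i$. At $\xi=y+s\nu(y)$ with $y\in\partial K$ and $s>0$, the eigenvalues of $B$ are $0$ and $(1+sk_i)^{-1}$. Therefore
\begin{equation}\label{eq:smoothangle}
\Xi_K(\xi)=(s\nu(y),y),\qquad \vartheta_K(\xi)=\kappa(s\,\II_y).
\end{equation}

Suppose $K=\Delta$. The sets $E+\check E$, with $E$ ranging over all faces including $\Delta$ itself, tile $\R^n$. On $E+\check E$, the matrix $B$ is the orthogonal projection onto the direction of $E$. Thus
\begin{equation}\label{eq:cells}
N_\Delta=\sum_E\Lambda_E,\qquad \Lambda_E=[\check E\times E],\qquad \Omega|_{\Lambda_E}=(\ii)^{\dim E}\,d\mathrm{vol}.
\end{equation}

The next lemma can be viewed as a refinement, for polyhedral limits, of the weak continuity of the calibration measure in \cite[\S10]{RS}.

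\begin{lemma}\label{lem:collar}
Let $K_j$ be convex bodies converging to $\Delta$ in Hausdorff distance. Let $\chi_j$ be the indicator function of a Borel set on which $\vartheta_{K_j}\le\pi$ almost everywhere. Then a subsequence of $\Xi_{K_j\#}(\chi_j[\R^n])$ converges to
\[
\sum_{\dim E\le2}g_E\Lambda_E,
\]
where the $g_E$ are Borel functions with values in $[0,1]$.
\end{lemma}

\begin{proof}
The maps $P_{K_j}$ converge locally uniformly to $P_\Delta$, so $B_j=DP_{K_j}$ converges to $B=DP_\Delta$ weak-$*$ in $L^\infty$. Since $B_j^2\le B_j$ and $B^2=B$, we have
\[
|B_j-B|^2\le\tr B_j-2\tr(B_jB)+\tr B .
\]
The right side tends to zero weakly. Hence $B_j\to B$ in $L^2_{\rm loc}$.

Pass to a subsequence for which $B_j\to B$ almost everywhere and $\chi_j\to g$ weak-$*$. For every test form $\alpha$ we have $\Xi_{K_j}^*\alpha\to\Xi_\Delta^*\alpha$ in $L^1$. So the currents converge to $\Xi_{\Delta\#}(g[\R^n])$. If $\dim E\ge3$, then $\vartheta_{K_j}\to\dim E\cdot\pi/2>\pi$ almost everywhere on $E+\check E$. Thus $\chi_j\to0$ almost everywhere on this set, and $g$ vanishes there.
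\end{proof}

\section{The Dirichlet problem}\label{sec:dirichlet}

In this section we build approximate solutions and estimate them uniformly. No symmetry of $\Delta$ is assumed. Constants denoted by $C$ and $c$ are positive and depend only on $\Delta$.

\subsection{Approximation}
Write $\Delta=\{h_1\le0,\ldots,h_r\le0\}$, with one affine function of unit gradient for each facet. Put
\[
\rho_j=\sum_{a=1}^re^{jh_a}-r,\qquad \Delta_j=\{\rho_j\le0\}.
\]
Then $\nabla^2\rho_j>0$, and $\rho_j<0$ on $\Delta$. So $\Delta_j$ is a smooth convex body with $\II>0$ that contains $\Delta$. It has all the symmetries of $\Delta$, and $\Delta_j\to\Delta$.

Let $\kappa_j=\pi-1/j$ and consider the problem
\begin{equation}\label{eq:DP}
\kappa(\nabla^2u_j)=\kappa_j\quad\text{in }\Delta_j,\qquad u_j=0\quad\text{on }\partial\Delta_j .
\end{equation}
Collins--Picard--Wu~\cite{CPW} prove the following. On a smooth bounded domain, for a constant $\theta\in((n-2)\pi/2,n\pi/2)$, the Dirichlet problem for $\tr\tan^{-1}(\nabla^2u)=\theta$ has a unique solution smooth up to the boundary, provided there is a smooth subsolution with the given boundary values. A large multiple of $\rho_j$ is such a subsolution for~\eqref{eq:DP}. So $u_j\in C^\infty(\Delta_j)$ exists, and by uniqueness it has all the symmetries of $\Delta$. Let
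\[
G_j=[\{(\nabla u_j(y),y):y\in\Delta_j\}],
\]
oriented as in~\eqref{eq:graphangle}.

\begin{lemma}\label{lem:bdry}
We have $u_j\le0$. On $\partial\Delta_j$ we have $\nabla u_j=a_j\nu$, where $a_j>0$ and $\kappa(a_j\II)\le\kappa_j$.
\end{lemma}

\begin{proof}
At an interior maximum we would have $\kappa(\nabla^2u_j)\ge n\pi/2>\kappa_j$. So $u_j\le0$, and $\nabla u_j=a_j\nu$ on the boundary with $a_j\ge0$. The restriction of $\nabla^2u_j$ to the tangent space of the boundary is $a_j\II$, so~\eqref{eq:restrict} gives $\kappa(a_j\II)\le\kappa_j$. If $a_j=0$, the left side equals $(n-1)\pi/2\ge\pi$, which is impossible.
\end{proof}

\subsection{Barriers and a gradient estimate}
Let $\Delta^k$ be the union of the $k$-dimensional faces of $\Delta$. The following barriers extend a subsolution from a face to the polytope, in the manner of \cite[\S8]{RS}.

\begin{lemma}\label{lem:barrier}
The $u_j$ are uniformly bounded. For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, whenever $y_j\in\Delta_j$ converge to $y$,
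\[
\limsup_{j\to\infty}\big(-2u_j(y_j)\big)\le\min\big\{C\dist(y,\Delta^1),\ \epsilon+C_\epsilon\dist(y,\Delta^2)\big\}.
\]
\end{lemma}

\begin{proof}
Let $E$ be a face of dimension $k\in\{1,2\}$, let $q\in E$, and let $D=\diam\Delta$. Choose an affine function $\ell$ that vanishes on $E$ and is at least $D$ at the other vertices. Then $\dist(\cdot,E)\le\ell$ on $\Delta$. Let $d$ be the distance to the affine span of $E$. For $\eta\ge0$ and $A>0$, the quadratic
\[
v=\eta\,(|y-q|^2-D^2)+A\,(d^2-D\ell)
\]
is nonpositive on $\Delta$, and
\[
\kappa(\nabla^2v)=k\arccot(2\eta)+(n-k)\arccot(2\eta+2A).
\]
Take $\eta=0$ if $k=1$, and $\eta=\epsilon/(2D^2)$ if $k=2$. In both cases we can fix $A$ so large that $\kappa(\nabla^2v)<\pi$.

For large $j$ we then have $\kappa(\nabla^2v)<\kappa_j$, so $v-u_j$ has no interior maximum. Hence $u_j\ge v-\max_{\partial\Delta_j}v\ge v-o(1)$. Since $v\ge-\eta D^2-AD|\nabla\ell|\dist(\cdot,E)$, the lemma follows.
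\end{proof}

Define
\[
\delta(x,y)=\phi(x)-x\cdot y .
\]
For $y\in\Delta$ this is nonnegative, and it vanishes exactly on the cells $\check E\times E$.

\begin{lemma}\label{lem:grad}
For all $y\in\Delta_j$ we have $\delta(\nabla u_j(y),y)\le-2u_j(y)$.
\end{lemma}

\begin{proof}
For $q\in\Delta$, let $\psi=(y-q)\cdot\nabla u_j-2u_j$ be the infinitesimal dilation of $u_j$ about $q$. The Hessian of $\psi$ is the derivative of $\nabla^2u_j$ in the direction $y-q$. Differentiating~\eqref{eq:DP} therefore gives
\[
\tr\big((I+(\nabla^2u_j)^2)^{-1}\nabla^2\psi\big)=0 .
\]
On $\partial\Delta_j$ we have $\psi=a_j\,(y-q)\cdot\nu\ge0$ by convexity. So $\psi\ge0$ by the maximum principle. Minimizing over $q$ proves the lemma.
\end{proof}

\subsection{The completed graph}
Let $\chi_j$ be the indicator function of $\{y+s\nu(y):y\in\partial\Delta_j,\ s\ge a_j(y)\}$, and set
\[
N_j=\Xi_{\Delta_j\#}(\chi_j[\R^n]),\qquad Y_j=G_j+N_j .
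\]
Thus $N_j$ consists of the normal rays issuing from the boundary of $G_j$. By~\eqref{eq:smoothangle} and Lemma~\ref{lem:bdry},
\begin{equation}\label{eq:collarangle}
\vartheta_{\Delta_j}\le\kappa_j<\pi\qquad\text{on }\{\chi_j=1\}.
\end{equation}

\begin{prop}\label{prop:mass}
The current $Y_j$ is a locally integral cycle with $\mu_\#Y_j=[\R^n]$. For all $j$ and all $x_0\in\R^n$,
\[
(\|G_j\|+\|N_j\|)\big(B_1(x_0)\times\R^n\big)\le C .
\]
\end{prop}

\begin{proof}
Define $\Psi:\R^n\to\C^n$ by $\Psi(y)=(\nabla u_j(y),y)$ for $y\in\Delta_j$, and by
\[
\Psi(y+s\nu(y))=\big((a_j(y)+s)\nu(y),\,y\big),\qquad y\in\partial\Delta_j,\quad s\ge0 .
\]
This map is proper and locally Lipschitz. Outside $\Delta_j$, it is $\Xi_{\Delta_j}$ composed with an orientation preserving diffeomorphism onto $\{\chi_j=1\}$. So $Y_j=\Psi_\#[\R^n]$ is a cycle. Since $\mu\circ\Psi$ is at bounded distance from the identity, $\mu_\#Y_j=[\R^n]$.

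The bound for $N_j$ holds because $\|N_j\|\le\|N_{\Delta_j}\|$. To bound $G_j$, write
\[
\Omega=dx_1\wedge\cdots\wedge dx_n+d\lambda,
\]
where the coefficients of $\lambda$ are linear in $y$. This is possible because each of the other terms of $\Omega$ contains some $dy_k$. For $\beta>0$, let $\eta(x)=\exp(-\beta\sqrt{1+|x-x_0|^2})$. The bodies $\Delta_j$ are uniformly bounded, so $|d\eta\wedge\lambda|\le C_0\beta\eta$ on $\spt Y_j$, with $C_0$ independent of $j$, $x_0$ and $\beta$. Fix $\beta=1/(2C_0)$.

The mass of $Y_j$ grows polynomially, so Stokes' theorem applies to $\eta\lambda$ and gives
\[
Y_j(\eta\Omega)=\int_{\R^n}\eta\,dx-Y_j(d\eta\wedge\lambda).
\]
The angle of $G_j$ is constant. Therefore
\[
\int\eta\,d\|G_j\|=|G_j(\eta\Omega)|\le\int_{\R^n}\eta\,dx+\frac12\int\eta\,d\|G_j\|+\frac32\int\eta\,d\|N_j\| .
\]
The first and last terms on the right are uniformly bounded. The middle term is finite and can be absorbed.
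\end{proof}

\section{Construction of the special Lagrangian cycle}\label{sec:cycle}

We now pass to the limit and remove the parts that have the wrong angle.

By Proposition~\ref{prop:mass} and the Federer--Fleming compactness theorem, we may assume that
\[
G_j\to G,\qquad N_j\to N,\qquad Y_j\to Y=G+N .
\]
Here $Y$ is a locally integral cycle with $\mu_\#Y=[\R^n]$, and its mass over unit balls in $x$ is uniformly bounded. By~\eqref{eq:collarangle} and Lemma~\ref{lem:collar},
\begin{equation}\label{eq:N}
N=\sum_{\dim E\le2}g_E\Lambda_E,\qquad 0\le g_E\le1 .
\end{equation}
For a test function $\psi\ge0$, we have $\int\psi\,d\|G_j\|=\Re\big(e^{-\ii\kappa_j}G_j(\psi\Omega)\big)\to G(\psi\Phi)$. By lower semicontinuity of mass, $G$ is calibrated.

Lemmas~\ref{lem:barrier} and~\ref{lem:grad} show that every $(x,y)\in\spt G$ satisfies
\begin{equation}\label{eq:support}
y\in\Delta,\qquad \delta(x,y)\le\min\big\{C\dist(y,\Delta^1),\ \epsilon+C_\epsilon\dist(y,\Delta^2)\big\}
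\end{equation}
for all $\epsilon>0$. The same holds trivially on each cell $\check E\times E$, and hence on $\spt Y$.

Orient $Z$ by $dx_1\wedge\cdots\wedge dx_n$, and define
\begin{align}
L&=p_\#Y+\sigma_\#p_\#Y-2[Z],\label{eq:L}\\
S&=G+\sum_{\dim F=2}g_F\Lambda_F-\sum_{\dim m=0}(1-g_m)\Lambda_m .\label{eq:S}
\end{align}

\begin{theorem}\label{thm:cycle}
If $\Delta$ is edge-symmetric, then $L=p_\#S+\sigma_\#p_\#S$. Moreover, $L$ is a special Lagrangian cycle and $\mu_\#L=0$.
\end{theorem}

The proof relies on the following lemma, which is the only place where the symmetry enters.

\begin{lemma}\label{lem:cancel}
If $\Delta$ is edge-symmetric and $E$ is an edge, then
\[
p_\#(g_E\Lambda_E)+\sigma_\#p_\#(g_E\Lambda_E)=0 .
\]
\end{lemma}

\begin{proof}
Let $m,m'$ be the endpoints of $E$, let $r$ be the reflection exchanging them, and let $r'$ be its linear part. Put $R(x,y)=(r'x,ry)$. Since $u_j\circ r=u_j$, we have $\chi_j\circ r=\chi_j$. Also $R\circ\Xi_{\Delta_j}=\Xi_{\Delta_j}\circ r$. As $r$ reverses orientation, $R_\#N_j=-N_j$, and so $R_\#N=-N$.

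The map $R$ permutes the cells and preserves $\check E\times E$. Distinct cells meet in null sets, so $R_\#(g_E\Lambda_E)=-g_E\Lambda_E$. On $\check E\times E$ we have $R(x,y)=(x,m+m'-y)$. Since $m+m'\in\Gamma$, it follows that $p\circ R=\sigma\circ p$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
By~\eqref{eq:L}, the current $L$ is a locally integral cycle with $\mu_\#L=0$. By~\eqref{eq:N} and~\eqref{eq:S},
\begin{equation}\label{eq:YS}
Y=S+\sum_{\dim m=0}\Lambda_m+\sum_{\dim E=1}g_E\Lambda_E .
\end{equation}
The vertices lie in $\Gamma$ and their normal cones tile $\R^n$. Hence $\sum_mp_\#\Lambda_m=[Z]=\sigma_\#[Z]$. Together with Lemma~\ref{lem:cancel}, this gives $L=p_\#S+\sigma_\#p_\#S$. By~\eqref{eq:cells}, both $\Lambda_F$ and $-\Lambda_m$ are calibrated. So each term of~\eqref{eq:S} is calibrated, and therefore so is $L$.
\end{proof}

From now on $\Delta$ is edge-symmetric. Note that~\eqref{eq:support} holds on $\spt S$.

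\section{The tropical limit}\label{sec:tropical}

This section is devoted to the proof of Theorem~\ref{thm:main}.

\subsection{The amoeba}

\begin{lemma}\label{lem:poly}
For $x\in\R^n$ and $y\in\Delta$, we have $\delta(x,y)\ge c\dist(x,V)\dist(y,\Delta^1)$.
\end{lemma}

\begin{proof}
Let $I$ be a nonempty set of vertices, and let $E_I$ be the smallest face containing it. The cone $\check E_I$ is cut out by the inequalities $x\cdot(m'-m)\le0$, where $m\in I$ and $m'$ is any vertex. By Hoffman's theorem~\cite{Ho}, the distance to the solution set of a consistent system of linear inequalities is at most a constant times the largest violation. So
\[
\dist(x,\check E_I)\le C_1\max_{m\in I}\delta(x,m),
\]
with $C_1$ independent of $I$.

Assume $x\notin V$, and take $I=\{m:C_1\delta(x,m)<\dist(x,V)\}$. Then $\dist(x,\check E_I)<\dist(x,V)$. Hence $\check E_I\not\subset V$, that is, $\dim E_I\le1$. Write $y=\sum t_mm$ as a convex combination of vertices, and let $t=\sum_{m\notin I}t_m$. Then $\dist(y,E_I)\le t\diam\Delta$, while
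\[
\delta(x,y)=\sum t_m\delta(x,m)\ge t\dist(x,V)/C_1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:near}
The amoeba of $L$ lies within a bounded distance of $V$.
\end{lemma}

\begin{proof}
Let $U=\{x:\dist(x,V)>R_0\}$ with $R_0$ large. If $(x,y)\in\spt S$ and $x\in U$, then~\eqref{eq:support} and Lemma~\ref{lem:poly} force $y\in\Delta^1$, and then $\delta(x,y)=0$. So over $U$, the rectifiable current $L$ is supported on $Z$ and on the images of the edge cells. The form $\Phi$ vanishes on the edge cells, so they carry no mass. Thus $L$ is supported on $Z$ over $U$. Since $\mu|_Z$ is a diffeomorphism and $\mu_\#L=0$, the current $L$ vanishes over $U$.
\end{proof}

\subsection{The ends}

\begin{lemma}\label{lem:ends}
Let $F$ and $x_k$ be as in Theorem~\ref{thm:main}\ref{it:ends}. Then $Y-x_k$ converges to the normal cycle $N_F$.
\end{lemma}

\begin{proof}
By the uniform mass bound, it suffices to identify a subsequential limit $Y_\infty$. Let $(x,y)\in\spt Y_\infty$. There are points $(x_k+x'_k,y_k)\in\spt Y$ with $(x_k',y_k)\to(x,y)$. Since $x_k\in\check F$, we have $\phi(x_k+x_k')\ge\phi(x_k)+\phi_F(x_k')$. Hence
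\begin{equation}\label{eq:split}
\delta(x_k+x'_k,y_k)\ge\delta(x_k,y_k)+\phi_F(x'_k)-x'_k\cdot y_k .
\end{equation}
The left side is bounded by~\eqref{eq:support}, so $\delta(x_k,y_k)$ is bounded. The hypothesis on $x_k$ implies that $\delta(x_k,m)\to\infty$ for every vertex $m\notin F$. Therefore $y\in F$.

Now the second bound in~\eqref{eq:support} shows that the left side of~\eqref{eq:split} tends to zero. So $\phi_F(x)\le x\cdot y$, which means that $(x,y)\in\Xi_F(\R^n)$. This set is a bi-Lipschitz image of $\R^n$, so by the constancy theorem $Y_\infty$ is a multiple of $N_F$. Both cycles project under $\mu$ to $[\R^n]$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ends}, the translates $L-x_k$ converge to the cycle
\[
p_\#N_F+\sigma_\#p_\#N_F-2[Z].
\]
Decompose $N_F$ into cells as in~\eqref{eq:cells}. The vertex cells cancel $2[Z]$. The cell of an edge $[m,m']$ is reversed by $(x,y)\mapsto(x,m+m'-y)$, so it cancels its conjugate. What remains is the image of $[F^\perp\times F]$ and its conjugate. This is a calibrated cycle supported on the connected manifold $F^\perp\times T_F$, so it has constant multiplicity. Comparing masses shows that the multiplicity is $w_F$. This proves~\ref{it:ends}.

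It follows that there is $R_1$ such that each point of $\check F$ at distance at least $R_1$ from its relative boundary lies within distance one of the amoeba. Adding a fixed vector moves any point of $\check F$ to such a point. Together with Lemma~\ref{lem:near}, this proves~\ref{it:amoeba}.
\end{proof}

\section{Regularity of the lift}\label{sec:reg}

In this section $\Delta$ is the regular simplex. We study $L$ over each face in turn, and prove Theorem~\ref{thm:simplex} at the end.

Let $t_0,\ldots,t_n$ be the barycentric coordinates of $y$. They identify $\R^n/\Gamma$ with $\{t\in(\R/\Z)^{n+1}:\sum t_i=0\}$, and $\Delta$ minus its vertices injects into this torus. Represent the coordinates in $[0,1)$. On an open $k$-face of $\Delta$ with $k\ge1$ their sum is $1$, while on an open $k$-face of $-\Delta$ it is $k$. So the images of $\Delta$ and $-\Delta$ meet only along their edges.

\subsection{The interior and the higher faces}

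\begin{lemma}\label{lem:interior}
Over $\Int\Delta$, the current $S$ is the gradient graph of an analytic solution $u$ of~\eqref{eq:SL} that tends to zero at $\Delta^2$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:barrier} and~\ref{lem:grad} give $|\nabla u_j(y)|\dist(y,\partial\Delta)\le C$ on $\Delta$. Wang--Yuan~\cite{WY} bound the Hessian at the center of a ball in terms of $n$, the radius and the gradient, for smooth solutions of any constant phase at least $(n-2)\pi/2$. The level sets of the equation are convex for these phases~\cite{Yu}, so the Evans--Krylov and Schauder estimates apply. Thus a subsequence of $u_j$ converges smoothly on compact subsets of $\Int\Delta$ to a solution $u$ of~\eqref{eq:SL}, which is analytic by ellipticity. The boundary behavior follows from Lemmas~\ref{lem:bdry} and~\ref{lem:barrier}.
\end{proof}

The next argument is the propagation principle of Hopf and Bony~\cite{Bo}, applied along a direction singled out by the Lagrangian condition.

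\begin{lemma}\label{lem:faces}
No point of $\spt S$ lies over an open face of dimension $k$ with $2\le k\le n-1$.
\end{lemma}

\begin{proof}
Suppose $z^*=(x^*,y^*)$ is such a point, and choose $i$ with $t_i(y^*)=0$. For $y$ near $y^*$ we have $L=p_\#S$, so $S$ is a special Lagrangian cycle there. Also $t_i\ge0$ on $\spt S$. Let $A=\spt S\cap\{t_i=0\}$ and $v=(\nabla t_i,0)$. A Lagrangian plane contains $v$ if and only if $dt_i$ vanishes on it.

Let $z'$ denote the component of $z-z^*$ orthogonal to $v$, and fix a small $r>0$. The vector $\nabla t_i$ lies in the interior of the normal cone of $m_i$, so it is not in $V$. By Lemma~\ref{lem:near}, the function $z\cdot v$ is therefore bounded above on $A\cap\{|z'|\le r\}$. For $b$ large, the maximum of $z\cdot v-b|z'|^2$ on this set is attained at a point $z_1$ with $|z_1'|<r$. Subtract $|z-z_1|^2$ and a constant. We obtain a smooth function $\rho$ on a small closed ball $B$ centered at $z_1$ with
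\[
\rho(z_1)=0,\qquad \rho<0\ \text{ on }A\cap\partial B,\qquad \partial_v\rho>0\ \text{ on }B .
\]

Let $\psi=e^{K\rho}-1$. For $K$ large, $\tr_\Pi\nabla^2\psi>0$ on $B$ for every Lagrangian plane $\Pi$ containing $v$. By compactness, there is $\eta>0$ such that the same holds whenever $|\nabla_\Pi t_i|\le\eta$. Put $f=t_i-\epsilon\psi$. For $\epsilon>0$ small, we have $f>0$ on $\spt S\cap\partial B$, while $f(z_1)=0$. Moreover, $\tr_\Pi\nabla^2f<0$ whenever $|\nabla_\Pi f|\le\eta/2$.

Hence, for $K'$ large, $h=e^{-K'f}$ satisfies $\tr_\Pi\nabla^2h>0$ on $B$ for all Lagrangian planes $\Pi$. Choose $s<h(z_1)$ exceeding all values of $h$ on $\spt S\cap\partial B$. The first variation of $S$ along the vector field $(h-s)_+^2\nabla h$, restricted to $B$, is strictly positive. This contradicts stationarity.
\end{proof}

\subsection{The edges}

\begin{lemma}\label{lem:edges}
The cycle $L$ has no mass over the open edges, and its support is an embedded analytic submanifold near each point lying over one.
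\end{lemma}

\begin{proof}
Consider the edge $E=[m_0,m_1]$ and a point $z^*\in\spt L$ over its interior. We work in $\C^n$ near a lift of $z^*$ lying over $E$. Put
\[
\ell=t_2+\cdots+t_n,\qquad x_E=x\cdot(m_1-m_0).
\]

\emph{Step 1: a cone condition.} For $y\in\Delta$ we have
\[
\delta(x,y)=\sum t_i\,\delta(x,m_i)\ge\min(t_0,t_1)\,|x_E| .
\]
So~\eqref{eq:support} gives $\min(t_0,t_1)|x_E|\le C\ell$ on $\spt S$. The map $\sigma$ preserves $x$ and changes the sign of each $t_i$ modulo $\Z$. Hence there is a constant $C'$ such that, on $\spt L$ near $z^*$,
\begin{equation}\label{eq:cone}
|f|\le C'|\ell|\qquad\text{for }f=x_E,t_2,\ldots,t_n .
\end{equation}
In particular, $\spt L\cap\{\ell=0\}$ lies in the Lagrangian plane $\Lambda=\{x_E=t_2=\cdots=t_n=0\}$. Since $\Phi$ vanishes on $\Lambda$, this set has no mass. This proves the first assertion.

It also shows that near $z^*$, the current $S$ is the part of $L$ in $\{\ell>0\}$. By~\eqref{eq:YS}, we have $\partial S=-\partial(g_E\Lambda_E)$ there.

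Move $z^*$ to the origin, and let $T$ be a tangent cone of $L$. It is a special Lagrangian cycle satisfying~\eqref{eq:cone}, so it has no mass on $\{\ell=0\}$. Let $T^+$ be its part in $\{\ell>0\}$. Then $T^+$ is the limit of the rescalings of $S$. Passing to a weak limit of the rescalings of $g_E$, we get
\begin{equation}\label{eq:jump}
\partial T^+=-\partial(g[\Lambda]),\qquad 0\le g\le1 .
\end{equation}

\emph{Step 2: $T$ is a sum of planes.} Linear functions are weakly harmonic on $T$. Let $f$ be as in~\eqref{eq:cone}, and let $\eta$ be a radial cutoff function. Test the equation for $f$ against $\eta f$, and the equation for $\ell$ against $\eta f^2/\ell$, which is Lipschitz on $\spt T$. Subtracting gives Picone's identity
\[
\int\eta\,\Big|\nabla f-\frac f\ell\nabla\ell\Big|^2d\|T\|=-\int f\,\nabla\eta\cdot\Big(\nabla f-\frac f\ell\nabla\ell\Big)\,d\|T\|,
\]
where the gradients are tangential. The right side vanishes, because $T$ is a cone and $f/\ell$ is constant on rays. So $f/\ell$ is locally constant on the regular set where $\ell\neq0$. By analyticity, each component of the regular set lies in a subspace
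\[
\Sigma=\{x_E=\beta\ell,\quad t_i=e_i\ell\ \text{ for }i\ge2\},\qquad \beta\in\R,\quad e_2+\cdots+e_n=1 .
\]

This subspace has dimension $n+1$ and contains $\Lambda$. So its symplectic orthogonal $H$ is a hyperplane of $\Lambda$. Let $w$ be a unit normal to $H$ in $\Lambda$. The Lagrangian planes in $\Sigma$ are $H\oplus\R e^{\ii s}w$ with $s\in\R$. Since $\Omega|_\Lambda=\pm\ii\,d\mathrm{vol}$, only $\Pi=H\oplus\R\ii w$ can be calibrated. Thus each component of the regular set is an open subset of such a plane. Each component defines a cycle, so the constancy theorem gives a finite sum
\[
T=\sum_an_a[\Pi_a],\qquad n_a\in\Z_{>0}.
\]

\emph{Step 3: the multiplicity.} The vector $v=(\nabla\ell,0)$ lies in $\Lambda$. It is transverse to $H$, because $d\ell$ does not vanish on $\Sigma$. The oriented half-plane $\Pi\cap\{\ell>0\}$ has boundary $H$ and depends continuously on $(\beta,e)$, which ranges over a connected set. So its boundary orientation, followed by $v$, gives the same orientation of $\Lambda$ for all $(\beta,e)$.

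By~\eqref{eq:jump}, along a generic line in the direction $v$, the function $g$ therefore jumps by $n_a$ across each $H_a$, always with the same sign. It is otherwise constant. Since $0\le g\le1$, we conclude that $\sum n_a=1$. The lemma now follows from~\ref{R1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Lemmas~\ref{lem:interior}, \ref{lem:faces} and~\ref{lem:edges} show that $\spt L\setminus Z$ is an embedded analytic submanifold. They also show that, off $Z$, the current $L$ is the sum of the two graphs.

Suppose $\|L\|(Z)>0$. By~\ref{R2} and analyticity, some component of the regular set lies in $Z$. It defines a cycle, so its closure is all of $Z$. This contradicts Lemma~\ref{lem:near}. Hence $L$ is the sum of the two graphs. Finally, all weights $w_F$ equal one, so the convergence along the ends is smooth by~\ref{R1}.
\end{proof}

\end{document}
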